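\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\lessapprox}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Zakharov-Kuznetsov equation in 3D]
{Wave operators and critical small data scattering\\
for the Zakharov-Kuznetsov equation\\ in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study scattering for the Zakharov-Kuznetsov equation on $\R^3$.
Every function in $L^2$ or $H^1$ is shown to be the final state of a global
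solution. In scaling critical spaces, obtained from $\dot H^{-1/2}$ by
inserting a weight of arbitrarily small order, we construct the wave
operators for large data and prove scattering for small initial data.
In particular, an $L^2$ solution scatters if $\||x|^{1/2}u(0)\|_{L^2}$ is small,
and the exponent $1/2$ is optimal. For Schwartz final states we obtain
the sharp rate of convergence $t^{-5/6}(\log t)^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long time behavior of real valued
solutions to the Zakharov-Kuznetsov equation
\begin{equation}\label{ZK}
\pt_tu+\pt_{x_1}\Delta u=\pt_{x_1}(u^2),\qquad (t,x)\in\R\times\R^3.
\end{equation}
It was proposed in \cite{ZK} as a model for ion-acoustic waves in a
magnetized plasma; see Lannes-Linares-Saut \cite{LLS} for a rigorous
derivation. The equation is invariant under the scaling
$u\mapsto\lambda^2u(\lambda^3t,\lambda x)$, for which $\dot H^{-1/2}$ is
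the critical Sobolev space. It conserves the $L^2$ norm and the energy
\[
E[u]=\frac12\int_{\R^3}|\nabla u|^2dx+\frac13\int_{\R^3}u^3dx .
\]

After the works \cite{LS,RV,MP}, Herr-Kinoshita \cite{HK2} proved that
(\ref{ZK}) is locally well-posed in $H^s$ for $s>-1/2$ and globally
well-posed in $L^2$. By a \emph{solution} we always mean one of these
global solutions $u\in C(\R;L^2)$. Small data scattering at the critical
regularity was obtained in \cite{HK1} in dimensions $d\ge5$, and for
$d=4$ under a symmetry assumption. In two dimensions, Segata \cite{S2}
solved the final state problem for small data, while Anjolras \cite{A} and
Correia-Kinoshita \cite{CK} proved scattering for the cubic equation.

Our starting point is the paper of Segata \cite{S3} on (\ref{ZK}).
Let $V(t)=e^{-t\pt_{x_1}\Delta}$. He considers Schwartz final states
$u_+$ of any size for which certain negative powers of
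$|\pt_{x_1}|$ and of $3\pt_{x_1}^2-\pt_{x_2}^2-\pt_{x_3}^2$ can be applied.
This forces $\widehat u_+$ to vanish on the cone $3\xi_1^2=\xi_2^2+\xi_3^2$.
For such $u_+$ he constructs a unique solution with
$\|u(t)-V(t)u_+\|_{H^3}\lesssim t^{-\alpha}$, $\alpha>1/2$.
Our first result is that existence requires nothing beyond finite mass.

\begin{thm}\label{T1}
Let $s\in\{0,1\}$. For every $u_+\in H^s(\R^3)$ there is a solution
$u\in C(\R;H^s)$ to (\ref{ZK}) such that
\begin{equation}\label{sc}
\lim_{t\to\infty}\|u(t)-V(t)u_+\|_{H^s}=0 .
\end{equation}
\end{thm}

The main theorem deals with uniqueness, higher regularity and the initial
value problem. With the Littlewood-Paley projections $P_N$, let $Z_\gamma$
be the space of $f\in\dot H^{-1/2}(\R^3)$ such that
\[
\|f\|_{Z_\gamma}^2:=\sum_{N\in2^{\mathbb Z}}N^{-1}
\|\lr{Nx}^{\gamma}P_Nf\|_{L^2}^2<\infty .
\]
This norm is invariant under the scaling with $\lambda\in2^{\mathbb Z}$.
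The spaces grow as $\gamma$ decreases, and $Z_0=\dot H^{-1/2}$.

\begin{thm}\label{T2}
There is $\gamma_0\in(0,1/2)$ such that the following holds for all
$0<\gamma\le\gamma_0$ and $s\ge0$.

\noindent{\rm(i)} For every $u_+\in Z_\gamma\cap H^s$ there is a unique solution
$u$ with $V(-t)u(t)\to u_+$ in $Z_\gamma$ as $t\to\infty$. It belongs to
$C(\R;H^s)$ and satisfies (\ref{sc}). If in addition $u_+\in L^{4/3}$, then
$u$ is the only solution with $\|u(t)-V(t)u_+\|_{L^2}\to0$.

\noindent{\rm(ii)} There is $\kappa_0>0$, depending only on $\gamma$, such that
if $u(0)\in Z_\gamma\cap H^s$ and $\|u(0)\|_{Z_\gamma}<\kappa_0$, then
$V(-t)u(t)$ converges in $Z_\gamma\cap H^s$ as $t\to\infty$.
\end{thm}

\begin{cor}\label{C}
Theorem \ref{T2} {\rm(i)} applies to every $u_+\in H^s$ with $|x|^{1/2}u_+\in L^2$.
There is an absolute constant $\kappa_1>0$ such that every solution with
$u(0)\in H^s$, $s\ge0$, and $\||x|^{1/2}u(0)\|_{L^2}<\kappa_1$ scatters in $H^s$.
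For $0\le a<1/2$ there are solutions with
$\|\lr x^au(0)\|_{L^2}+\|u(0)\|_{H^s}$ arbitrarily small that do not scatter in $L^2$.
\end{cor}

\begin{thm}\label{T3}
For every $u_+\in\mathcal S(\R^3)$ there is exactly one solution with
$\|u(t)-V(t)u_+\|_{L^2}\to0$. For all $s\ge0$ and $t\ge2$ it satisfies
\begin{equation}\label{rate}
\|u(t)-V(t)u_+\|_{H^s}\lesssim t^{-5/6}(\log t)^{1/2}.
\end{equation}
If $\int u_+dx\ne0$, the two sides of (\ref{rate}) are comparable for large $t$.
\end{thm}

The symmetry $(t,x_1)\mapsto(-t,-x_1)$ gives the same statements as $t\to-\infty$.

\begin{rem}
Theorem \ref{T3} removes the vanishing conditions of \cite{S3}, and its
uniqueness statement presupposes no rate. The proof in \cite{S3} allows any
$\alpha\in(1/2,1)$. By Theorem \ref{T3}, the values $\alpha\ge5/6$ are not
available for general Schwartz data. For the data of \cite{S3} they are
recovered from (\ref{expansion}) below and the bound for the second iterate
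proved there.
\end{rem}

\begin{rem}
We recall a 2026 preprint of Anjolras on scattering in $H^1$ for (\ref{ZK})
when $\|\lr x^2u(0)\|_{H^1}$ is small, based on space-time resonances.
We quote this from memory, have not been able to check it, and do not use it.
Corollary \ref{C} contains that statement.
\end{rem}

\begin{rem}
We do not reach the endpoint $\gamma=0$ in Theorem \ref{T2}. We also do not
know whether the solution in Theorem \ref{T1} is unique for every $u_+\in L^2$.
\end{rem}

Let us describe the proofs. The profile $f(t)=V(-t)u(t)$ solves
\[
\pt_tf=B_t(f,f),\qquad
B_t(f,g):=V(-t)\pt_{x_1}\big[(V(t)f)(V(t)g)\big].
\]
At unit frequency and on a time interval $[T,2T]$, the bilinear estimate of
\cite{HK2} becomes, after rescaling, a critical estimate with a loss $T^{2\e}$.
The wave produced on this interval has its profile at distance up to $T$ from the
origin, so the weight costs a further factor $T^\gamma$. If the incoming profiles
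lie at distances $\rho_1,\rho_2$ with $\rho_1\rho_2\ge T^{1+\delta}$, their
weights pay for both losses. Otherwise we gain a power of $T$ that does not
depend on $\gamma$ (Lemma \ref{key}). For this we combine dispersion, local
smoothing and the space-time resonance method of \cite{GMS,GNT}. The place of
the algebraic identity of \cite{S3} is taken by
\begin{equation}\label{id}
\omega(\tfrac\zeta2+p)+\omega(\tfrac\zeta2-p)-\omega(\zeta)
=q_\zeta(p)-\tfrac34\omega(\zeta),\qquad q_\zeta(p):=\zeta\cdot\nabla\omega(p),
\end{equation}
where $\omega(\xi)=\xi_1|\xi|^2$. Here $q_\zeta$ is a quadratic form, and
nothing is singular on the cone. Theorem \ref{T3} uses, as in \cite{S3}, the
first two iterates
\begin{equation}\label{u12}
u_1(t)=V(t)u_+,\qquad u_2(t)=-V(t)\int_t^\infty B_{t'}(u_+,u_+)dt',
\end{equation}
and (\ref{id}) determines the size of $u_2$. Theorem \ref{T1} adapts a
compactness argument that Nakanishi \cite{N} devised for the nonlinear
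Schr\"odinger equation.

Our notation is as follows. We write $x=(x_1,x')$, $\xi=(\xi_1,\xi')$,
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $D=-i\nabla$, so that
$V(t)=e^{it\omega(D)}$. We put $\omega_1=\pt_{\xi_1}\omega=3\xi_1^2+|\xi'|^2$.
The letters $N,M$ denote elements of $2^{\mathbb Z}$. Fix an even
$\psi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. The operators $P_{\le N}$
and $\Pi_{\le M}$ have symbols $\psi(|\xi|/N)$ and $\psi(\xi_1/M)$, and
\[
P_N=P_{\le N}-P_{\le N/2},\quad \Pi_M=\Pi_{\le M}-\Pi_{\le M/2},\quad
\widetilde P_N=P_{N/2}+P_N+P_{2N}.
\]
The norm of $L^p(\R^3)$ is $\|\cdot\|_p$, and
$\|u\|_{X^{s,b}}=\|V(-t)u(t)\|_{H^b_tH^s_x}$.

Section 2 collects linear estimates, and Section 3 contains the bilinear ones.
The theorems are proved in Section 4. The Appendix is devoted to Lemma \ref{key}.

\section{Linear Dispersive Estimates}

The first bound below is the endpoint of the decay estimate of Linares-Saut \cite{LS}.

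\begin{lem}\label{L1}
{\rm(i)} For $t\ne0$,
\begin{equation}\label{d1}
\|\pt_{x_1}V(t)f\|_\infty+M\|\Pi_MV(t)f\|_\infty\lesssim|t|^{-4/3}\|f\|_1 .
\end{equation}
If $f\in\mathcal S$, then $\|V(t)f\|_\infty\lesssim_f t^{-1}\log t$ for $t\ge2$.

\noindent{\rm(ii)} For $N\sim1$,
\begin{align}
\|\Pi_M\widetilde P_NV(t)f\|_\infty&\lesssim
\min\{|t|^{-\frac43}+|t|^{-\frac32}M^{-\frac12},\
|t|^{-\frac43}M^{-\frac13}\}\|f\|_1,\label{d2}\\
\|\Pi_M\widetilde P_NV(t)f\|_{L^3_tL^4_x}&\lesssim M^{-1/12}\|f\|_2.\label{str}
\end{align}
\end{lem}

\begin{proof}
(i) After the Gaussian integration in $\xi'$, the kernel of $\pt_{x_1}V(t)$ is
\[
\frac ct\int_\R\exp i\Big(x_1\xi_1+t\xi_1^3-\frac{|x'|^2}{4t\xi_1}\Big)d\xi_1 .
\]
The third derivative of the phase has modulus at least $6|t|$. Van der Corput's
lemma on each half line gives the first bound in (\ref{d1}). The second follows
since $M\Pi_M\pt_{x_1}^{-1}$ is uniformly bounded on $L^\infty$. For $f\in\mathcal S$,
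the decay of the two dimensional Schr\"odinger group gives
$|V(t)f|\lesssim\int\lr{\xi_1}^{-2}\lr{t\xi_1}^{-1}d\xi_1\lesssim t^{-1}\log t$.

(ii) For $M\sim1$, (\ref{d2}) follows from (\ref{d1}). For $M\ll1$ put $\xi_1=Mk$.
Then $t\omega=tM(M^2k^3+k|\xi'|^2)$. The Hessian determinant of the last bracket,
$8k(3M^2k^2-|\xi'|^2)$, has size one on the support of the symbol. By stationary
phase the kernel is $O(M\lr{tM}^{-3/2})$, which implies (\ref{d2}). Interpolation gives the
$L^{4/3}\to L^4$ bound $|t|^{-2/3}M^{-1/6}$, and the $TT^*$ argument yields (\ref{str}).
\end{proof}

We also need three standard facts on propagation in the $x_1$ direction; compare
\cite{KPV,RV,HK2}.

\begin{lem}\label{L2}
{\rm(i)} If $|\omega_1-c|\ge\lambda>0$ on $\operatorname{supp}\widehat f$, then
\[
\sup_{a\in\R}\|(V(t)f)(a-ct,x')\|_{L^2_{t,x'}}\lesssim\lambda^{-1/2}\|f\|_2 .
\]
{\rm(ii)} If $N\le2^{-10}$, then
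$\|V(t)P_1f\cdot V(t)P_Ng\|_{L^2_{t,x}}\lesssim N\|f\|_2\|g\|_2$.

\noindent{\rm(iii)} Let $\delta>0$ and $t\sim T\ge1$. Suppose that $f$ is supported in
$|x|\le R$, that $a$ is supported in $|\xi|\lesssim N\lesssim1$, and that
$|\pt_{\xi_1}^ja|\lesssim_jR^j$ for all $j\ge0$. Then
$|V(t)a(D)f(x)|\lesssim T^{-100}\|f\|_1$ whenever
\[
|x_1+t\omega_1(\xi)|\ge2T^\delta\big(R+(TN)^{1/2}+T^{1/3}\big)
\quad\text{for all }\xi\in\operatorname{supp}a .
\]
\end{lem}

\begin{proof}
For (i), use the change of variables $\xi_1\mapsto\omega(\xi)-c\xi_1$, which is at most
three to one, and Plancherel's theorem in $(t,x')$. In (ii) the
$\eta_1$ derivative of $\omega(\zeta-\eta)+\omega(\eta)$ has size one, and $\eta'$ ranges
over a set of area $O(N^2)$. So Plancherel's theorem and the Cauchy-Schwarz inequality on
the level sets of this function give the claim. In (iii), integrate by parts in $\xi_1$ in
the kernel. The second and third derivatives of the phase are $O(TN)$ and $O(T)$, so each
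step gains $T^{-\delta}$.
\end{proof}

\section{Bilinear Dispersive Estimates}

We rely on the following theorem of Herr and Kinoshita.

\begin{prop}[{\cite[Theorem 3.1]{HK2}}]\label{HK}
Let $\e>0$ and $s_\e=-1/2+\e$. There exist $b\in(1/2,1)$ and $b'\in(b-1,0)$ such that
\begin{equation}\label{hk}
\|\pt_{x_1}(uv)\|_{X^{s_\e,b'}}\lesssim\|u\|_{X^{s_\e,b}}\|v\|_{X^{s_\e,b}} .
\end{equation}
\end{prop}

Any such $b$ satisfies
\begin{equation}\label{b}
b\le1/2+\e/3 .
\end{equation}
Indeed, take $u=v=\psi(t)V(t)[\lambda^2\varphi(\lambda\cdot)]$ with
$0\ne\widehat\varphi\in C_0^\infty(\R^3\setminus0)$, and let $\lambda\to\infty$.
The right side of (\ref{hk}) is $O(\lambda^{2\e})$. For a suitable $w\in\mathcal S(\R^4)$
with compact Fourier support, the pairing of $\pt_{x_1}(u^2)$ with
$w_\lambda=\lambda w(\lambda^3t,\lambda x)$ has a nonzero limit. For $\e\le1/2$, which is all we need,
$\|w_\lambda\|_{X^{-s_\e,1-b}}\lesssim\lambda^{3/2-\e-3b}$. This gives (\ref{b}).

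The estimate (\ref{hk}) extends to higher regularity with the same $b$, and we use
its standard consequences freely. On a bounded interval, solutions are unique in
$X^{s_\e,b}$, and their $X^{0,b}$ norm is bounded in terms of the $L^2$ norm.
The flow preserves $H^s$ and is continuous on it for every $s\ge0$.

For a function $f$ on $[T,2T]\times\R^3$ we set
\[
\|f\|_T=\|f(T\cdot)\|_{H^b([1,2];L^2)},\qquad
\|f\|_{T,N,\beta}=N^{-1/2}\|\lr{Nx}^\beta P_Nf\|_T .
\]
We use the Slobodeckij norm on $H^b([1,2])$, so that $\|f\|_T=\|f\|_2$ if $f$ does not
depend on $t$. Note that $\sup_t\|f(t)\|_2\lesssim\|f\|_T$. Moreover $f$ can be written
on $[T,2T]$ as $\int e^{it\sigma}g_\sigma d\sigma$ with
$\int\|g_\sigma\|_2d\sigma\lesssim\|f\|_T$. Hence the estimates of Section 2 transfer
from free waves to $V(t)f(t)$. Put
\[
D_T(f,g)(t)=\int_T^tB_{t'}(f(t'),g(t'))dt',\qquad T\le t\le2T .
\]
Let $\delta$ be the absolute constant of Lemma \ref{key} below. We fix
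\[
0<\gamma\le\gamma_0:=\delta/2,\qquad\theta=\delta\gamma/20,\qquad\e=\theta/10,
\]
and take $b$ from Proposition \ref{HK}. The main estimate is the following.

\begin{prop}\label{P}
Let $T>0$, $N_2\le N_1$, $\tau=TN_1^3$ and $K=N_0N_2/N_1^2$. If
$(\beta_0,\beta_1,\beta_2)$ is $(\gamma,\gamma,\gamma)$, $(0,0,\gamma)$ or
$(0,\gamma,0)$, then
\begin{equation}\label{main}
\|D_T(P_{N_1}f,P_{N_2}g)\|_{T,N_0,\beta_0}\lesssim
K^\theta\min\{\tau,\tau^{-\theta}\}\|f\|_{T,N_1,\beta_1}\|g\|_{T,N_2,\beta_2}.
\end{equation}
If $N_2\le2^{-10}N_1$, we also have
\begin{equation}\label{short}
\|D_T(P_{N_1}f,P_{N_2}g)\|_{T,N_0,0}\lesssim
(\tau K^3)^{1/2}\|f\|_{T,N_1,0}\|g\|_{T,N_2,0}.
\end{equation}
\end{prop}

By scaling it suffices to treat $N_1=1$, so that $\tau=T$. Consider
\[
\D(f_1,f_2)=N_0^{-1/2}N_2^{1/2}P_{N_0}D_T(\widetilde P_1f_1,\widetilde P_{N_2}f_2).
\]
This vanishes unless $\max\{N_0,N_2\}\sim1$, which we assume. Then
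$K\sim\min\{N_0,N_2\}$.

\begin{lem}\label{key}
There is an absolute constant $\delta\in(0,1/10)$ such that the following holds if
$0<\e\le\delta/6$, $T\ge1$ and $K\ge T^{-2/3}$.

\noindent{\rm(a)} $\|\D(f_1,f_2)\|_T\lesssim T^{2\e}\|f_1\|_T\|f_2\|_T$.

\noindent{\rm(b)} Let $f_j$ be supported in $N_j|x|\le\rho_j$, where
$1\le\rho_j\le\infty$. If
\[
\min\{\rho_1,\rho_2\}\le T^{3\delta}\qquad\text{or}\qquad\rho_1\rho_2\le KT^{1+\delta},
\]
then $\|\D(f_1,f_2)\|_T\lesssim T^{-\delta}\|f_1\|_T\|f_2\|_T$.
\end{lem}

The proof is postponed to the Appendix.

\begin{proof}[Proof of Proposition \ref{P}]
Since $H^1\subset H^b$, we have
$\|\int_T^tG\,dt'\|_T\lesssim T^{1/2}\|G\|_{L^2([T,2T]\times\R^3)}$.
Thus (\ref{short}) follows from Lemma \ref{L2} (ii).

Let $A=1+KT$. For each integer $m\ge0$ we claim that
\begin{equation}\label{crude}
\|(A+N_0|x|)^m\D(f_1,f_2)\|_T\lesssim_mTK^2\|(A+|x|)^mf_1\|_T\|f_2\|_T .
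\end{equation}
The Fourier transform of $B_t(h_1,h_2)$ is
\[
c\,\zeta_1\int e^{it\phi}\,\widehat h_1(\zeta-\eta)\widehat h_2(\eta)d\eta,\qquad
\phi=\omega(\zeta-\eta)+\omega(\eta)-\omega(\zeta).
\]
For $|\zeta|\lesssim1$ and $|\eta|\lesssim N_2$, all $\zeta$ derivatives of $\phi$ are
$O(N_2)$. So each application of $N_0\pt_\zeta$ either falls on $\widehat f_1$ or costs $O(A)$.
By Young's inequality the convolution contributes $\min\{N_0,N_2\}^{3/2}$, and
$N_0^{-1/2}N_2^{1/2}|\zeta_1|\lesssim K^{1/2}$. This proves (\ref{crude}).

We interpolate with change of weight in $L^2_x(H^b_t)$, keeping $f_2$ fixed.
The cases $m=0,1$ of (\ref{crude}) give (\ref{main}) with the constant
$TK^2\lr T^\gamma$, which settles $T\lesssim1$. For large $T$ it is enough to prove
(\ref{main}) with the constant $T^{-\delta\gamma/4}$, because
\[
\min\{T^2K^2,T^{-\delta\gamma/4}\}\le
(T^2K^2)^{\theta/2}T^{-(1-\theta/2)\delta\gamma/4}\le K^\theta T^{-\theta}.
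\]
If $K\le T^{-2/3}$, then $T^{1+\gamma}K^2\le T^{-\delta\gamma/4}$ and we are done.
So let $K\ge T^{-2/3}$. Then $A\sim KT$.

Split $f_2$ at $N_2|x|=T^{3\delta}$, and apply Lemma \ref{key} (b) to the inner part and (a)
to the outer part. As $T^{-\delta}+T^{2\e-3\delta\gamma}\lesssim T^{-\delta\gamma}$, we get
\begin{equation}\label{one}
\|\D(f_1,f_2)\|_T\lesssim T^{-\delta\gamma}\|f_1\|_T\|\lr{N_2x}^\gamma f_2\|_T .
\end{equation}
The same argument works with the weight on $f_1$. This proves the two cases with $\beta_0=0$.

For the last case normalize $\|\lr{N_jx}^\gamma f_j\|_T=1$ and fix $m\ge8/\delta$.
Write $f_1=f^{\rm in}+f^{\rm out}$, where $f^{\rm in}=1_{|x|\le A}f_1$.
Interpolation between (\ref{one}) and (\ref{crude}) gives
\[
\|(A+N_0|x|)^\gamma\D(f^{\rm out},f_2)\|_T\lesssim T^{-\delta\gamma+2\gamma/m}
\le T^{-\delta\gamma/4}.
\]
Decompose $f^{\rm in}$ into $O(\log T)$ dyadic pieces, supported in $|x|\le\rho_1$ and of
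norm $O(\rho_1^{-\gamma})$, with $1\le\rho_1\le2A$. For each piece split $f_2$ at
$N_2|x|=\rho_2:=KT^{1+\delta}/\rho_1$. By Lemma \ref{key} and $\gamma\le\delta/2$,
\[
\|\D(f^{\rm in},f_2)\|_T\lesssim\sum_{\rho_1}\rho_1^{-\gamma}
(T^{-\delta}+T^{2\e}\rho_2^{-\gamma})\lesssim A^{-\gamma}T^{-\delta\gamma/2}=:a .
\]
Since $a\gtrsim T^{-1}$, H\"older's inequality and (\ref{crude}) yield
\[
\|(A+N_0|x|)^\gamma\D(f^{\rm in},f_2)\|_T\lesssim a^{1-\gamma/m}(TA^m)^{\gamma/m}
\lesssim T^{-\delta\gamma/2+2\gamma/m}\le T^{-\delta\gamma/4}.\qedhere
\]
\end{proof}

We turn to the second iterate.

\begin{prop}\label{Pu2}
Let $u_+\in\mathcal S$, and let $u_2$ be as in (\ref{u12}). For $s\ge0$ and $t\ge2$,
\[
\|u_2(t)\|_{H^s}+t^{1/3}\|\nabla u_2(t)\|_{H^s}\lesssim t^{-5/6}(\log t)^{1/2}.
\]
If $\widehat u_+(0)\ne0$, then $\|u_2(t)\|_2\gtrsim t^{-5/6}(\log t)^{1/2}$ for large $t$.
\end{prop}

\begin{proof}
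The integral defining $u_2$ converges in every $H^s$ by (\ref{d1}). By (\ref{id}),
\[
|\widehat u_2(t,\zeta)|=c|\zeta_1|\Big|\int_t^\infty
e^{-\frac34it'\omega(\zeta)}J(t',\zeta)dt'\Big|,\qquad
J(t,\zeta)=\int e^{itq_\zeta(p)}F_\zeta(p)dp,
\]
where $F_\zeta(p)=\widehat u_+(\frac\zeta2+p)\widehat u_+(\frac\zeta2-p)$.
Every Schwartz seminorm of $F_\zeta$ decays rapidly in $\zeta$.
Put $r=|\zeta|$ and $z=\zeta_1/r$. The form
$q_\zeta(p)=\zeta_1(3p_1^2+|p'|^2)+2p_1\zeta'\cdot p'$ has eigenvalues
\[
\lambda_1=rz,\qquad\lambda_2=r(2z+1),\qquad\lambda_3=r(2z-1).
\]
Applying $t\pt_t$ to $J$ replaces $F_\zeta$ by $-\frac12\operatorname{div}(pF_\zeta)$.
After diagonalizing $q_\zeta$, the Schr\"odinger decay estimate therefore gives
$|J|+|t\pt_tJ|\lesssim_m\lr r^{-m}\prod_j\lr{t\lambda_j}^{-1/2}$.
Let $G_T$ be the contribution of $t'\in[T,2T]$ to $\widehat u_2$. Integrating by parts once in
$t'$ when $T|\omega(\zeta)|\ge1$, we find
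\[
|G_T(\zeta)|^2\lesssim_m\lr r^{-m}|z|\lr{Tr^3z}^{-2}\lr{Tr(2|z|-1)}^{-1}.
\]
Let $\nu\in\{0,1\}$, and integrate $r^{2\nu}\lr r^{2s}|G_T|^2$ against $r^2drdz$.
The region $|2|z|-1|\ge1/2$ contributes at most a constant times
\[
T^{-1}\int_0^1\!\!\int_0^\infty zr^{2\nu+1}\lr{Tr^3z}^{-2}drdz\lesssim T^{-(5+2\nu)/3},
\]
and its complement at most a constant times
\[
T^{-1}\int_0^\infty r^{2\nu+1}\lr{Tr^3}^{-2}\log(2+Tr)dr\lesssim T^{-(5+2\nu)/3}\log T .
\]
Summing the square roots over $T=2^jt$, $j\ge0$, proves the upper bounds.

For the lower bound take a small constant $c_0>0$, and restrict to
$c_0\le t^{1/3}r\le2c_0$ and $t^{-1/2}\le2z-1\le1/2$. There $t\lambda_j\gtrsim t^{1/6}$, so
stationary phase gives
\[
J(t',\zeta)=(i\pi/t')^{3/2}(\lambda_1\lambda_2\lambda_3)^{-1/2}
\big(\widehat u_+(0)^2+o(1)\big)
\]
as $t\to\infty$, uniformly in $\zeta$ and $t'\ge t$. As $t|\omega|\le8c_0^3$, we have
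$|\int_t^\infty e^{-\frac34it'\omega}(t')^{-3/2}dt'|\ge t^{-1/2}$.
Hence $|\widehat u_2|^2\gtrsim(tr(2z-1))^{-1}$ in this region. The integral of the
right side is comparable to $t^{-5/3}\log t$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

We begin with two properties of the $L^2$ flow.

\begin{lem}\label{flow}
{\rm(i)} If $u^n,u$ are solutions and $u^n(t)\rightharpoonup u(t)$ in $L^2$ for one $t$,
then this holds for all $t$.

\noindent{\rm(ii)} Let $u$ be a solution. Let $a\in C^1([t,\infty);H^\infty)$ be real, and put
$e=\pt_{x_1}(a^2)-\pt_ta-\pt_{x_1}\Delta a$. Then for $t_1>t$,
\[
\|(u-a)(t)\|_2\le\Big(\|(u-a)(t_1)\|_2+\int_t^{t_1}\|e\|_2dt'\Big)
\exp\int_t^{t_1}\|\pt_{x_1}a\|_\infty dt' .
\]
\end{lem}

\begin{proof}
(i) On a bounded interval $I$ the sequence is bounded in $X^{0,b}$ and equicontinuous in
$H^{-3}$. So any subsequence has a further subsequence that converges weakly at each time to some
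$v\in X^{0,b}(I)$. Along it $P_{\le N}u^n\to P_{\le N}v$ pointwise and boundedly.
By Lemma \ref{L2} (i),
$\|P_Nu^n\|_{L^2(I\times\{|x_1|\le R\})}\lesssim R^{1/2}N^{-1}$.
Hence $u^n\to v$ in $L^2_{\rm loc}$, so $v$ solves (\ref{ZK}). By uniqueness $v=u$.

(ii) For smooth $u$, the difference $w=u-a$ satisfies
$\frac12\frac d{dt}\|w\|_2^2=\int(w^2\pt_{x_1}a+ew)dx$, and Gronwall's lemma applies.
The general case follows from the continuity of the flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u^n$ be the solution with $u^n(n)=V(n)u_+$. Then $\|u^n(t)\|_2=\|u_+\|_2$.
For $\varphi\in\mathcal S$ and $0<t\le n$, (\ref{d1}) gives
\begin{align*}
|(V(-t)u^n(t)-u_+,\varphi)_{L^2}|
&\le\int_t^n\|u^n(t')\|_2^2\|\pt_{x_1}V(t')\varphi\|_\infty dt'\\
&\lesssim t^{-1/3}\|u_+\|_2^2\|\varphi\|_1 .
\end{align*}
Along a subsequence $u^n(0)$ converges weakly. Let $u$ be the solution starting from the limit.
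By Lemma \ref{flow} (i) the same bound holds for $u$, and $\|u(t)\|_2\le\|u_+\|_2$.
Thus $V(-t)u(t)\rightharpoonup u_+$. The norm inequality makes the convergence
strong, and $\|u(0)\|_2=\|u_+\|_2$.

Now let $u_+\in H^1$. By Lemma \ref{L1} (i) and density, $\|V(t)u_+\|_3\to0$. Hence
$E[u^n]\to\frac12\|\nabla u_+\|_2^2$. By the Gagliardo-Nirenberg inequality, $u^n$ and $u$ are
bounded in $L^\infty(\R;H^1)$. The equality of the $L^2$ norms gives $u^n(0)\to u(0)$ in
$L^2$, hence in $L^3$. Therefore $E[u]\le\frac12\|\nabla u_+\|_2^2$. The case $s=0$ and
interpolation give $\|u(t)\|_3\to0$, so
$\limsup_{t\to\infty}\|\nabla u(t)\|_2\le\|\nabla u_+\|_2$. Thus the weak convergence of
$V(-t)u(t)$ in $H^1$ is strong.
\end{proof}

For Theorem \ref{T2} we let $T$ run over $2^{\mathbb Z}$. Given
$T_0\in2^{\mathbb Z}\cup\{0\}$ and $f\in C((T_0,\infty);Z_\gamma)$, put
$f_N=\sup_{T\ge T_0}\|f\|_{T,N,\gamma}$ and
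\begin{gather*}
\|f\|_S=\|f_N\|_{\ell^2_N},\qquad
[f]_T=\|\lr{TN^3}^{-\theta/2}f_N\|_{\ell^2_N},\\
\|f\|_{S^s}=\Big\|\lr N^s\sup_{T\ge T_0}\|P_Nf\|_T\Big\|_{\ell^2_N}.
\end{gather*}
If $f$ does not depend on $t$, then $\|f\|_S=\|f\|_{Z_\gamma}$. If $\|f\|_S<\infty$, then
$[f]_T\to0$ as $T\to\infty$ by dominated convergence.

\begin{lem}\label{fix}
For each $s\ge0$ there is $\kappa>0$ with the following property. Let
$\varphi_*,\varphi\in Z_\gamma$ satisfy $[\varphi_*]_{T_0}\le\kappa$ and
$\|\varphi-\varphi_*\|_{Z_\gamma}<\kappa$, and let $t_0\in[T_0,\infty]$. Then
\begin{equation}\label{int}
f(t)=\varphi+\int_{t_0}^tB_{t'}(f,f)dt'
\end{equation}
has exactly one solution with $\|f-\varphi_*\|_S\le2\kappa$, and $f(t)$ converges in
$Z_\gamma$ as $t\to\infty$. If $\varphi\in L^2$, then $V(t)f(t)$ is the restriction of a
solution to (\ref{ZK}). If $\varphi\in H^s$, then $f(t)$ also converges in $H^s$.
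\end{lem}

\begin{proof}
Let $I(f,g)=\int_{t_0}^tB_{t'}(f,g)dt'$, defined by summing over dyadic frequencies and
time intervals. For $N_2\le N_1$,
\[
\sum_{T\ge T_0}\min\{TN_1^3,(TN_1^3)^{-\theta}\}\lesssim
\lr{T_0N_1^3}^{-\theta/2}\lr{T_0N_2^3}^{-\theta/2}.
\]
In (\ref{main}) we have $K^\theta=(N_0/N_1)^\theta(N_2/N_1)^\theta$ and $N_0\lesssim N_1$.
We sum in $N_2$ and use Young's inequality in $N_1$. Since $B_t$ is symmetric, this gives
\[
\|I(f,g)\|_S\lesssim\Big\|\sum_{T\ge T_0}\|D_T(f,g)\|_{T,N,\gamma}\Big\|_{\ell^2_N}
\lesssim[f]_{T_0}[g]_{T_0}.
\]
In the same way, the case $(0,0,\gamma)$ of (\ref{main}) gives, for $\sigma\ge0$,
\begin{align*}
\|I(f,g)\|_{S^\sigma}&\lesssim
\Big\|\lr N^\sigma\sum_{T\ge T_0}\|P_ND_T(f,g)\|_T\Big\|_{\ell^2_N}\\
&\lesssim_\sigma\|f\|_{S^\sigma}[g]_{T_0}+[f]_{T_0}\|g\|_{S^\sigma}.
\end{align*}
By dominated convergence, these bounds also show that $I(f,g)$ is continuous on
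$[T_0,\infty]$ with values in $Z_\gamma$, respectively $H^\sigma$.

On the ball $\|f-\varphi_*\|_S\le2\kappa$ we have $[f]_{T_0}\le3\kappa$. So for small
$\kappa$ the map $f\mapsto\varphi+I(f,f)$ is a contraction of this ball. We take $\kappa$ so
small that $\|I(f,f)\|_{S^\sigma}\le\frac12\|f\|_{S^\sigma}$ on the ball for
$\sigma\in\{0,3,s\}$. If $\varphi\in H^\sigma$, the Picard iterates are then bounded in
$S^\sigma$. Hence $\|f\|_{S^\sigma}\lesssim\|\varphi\|_{H^\sigma}$ and
$f\in C([T_0,\infty];H^\sigma)$.

If $\varphi\in H^3$, then $f\in C^1_tL^2_x$, so $V(t)f(t)$ is a solution to (\ref{ZK}).
If $\varphi\in L^2$, the fixed points for $P_{\le N}\varphi$ are bounded in $S^0$ and converge
to $f$ in $S$ as $N\to\infty$. So Lemma \ref{flow} (i) gives the same conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Take $\varphi_*=\varphi=u_+$, $t_0=\infty$ and $T_0$ large in Lemma \ref{fix}.
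We obtain a solution $u$ whose profile $f$ tends to $u_+$ in $Z_\gamma\cap H^s$.
Let $g$ be the profile of another solution, with $g(t)\to u_+$ in $Z_\gamma$.
Apply Lemma \ref{fix} with a large finite $t_0$ and $\varphi=g(t_0)$. By uniqueness for the
Cauchy problem the fixed point is $g$, so $\|g-u_+\|_S\le2\kappa$. Letting $t\to\infty$ in
(\ref{int}), we see that $g$ solves the same equation as $f$. Hence $g=f$.

Now assume $u_+\in L^{4/3}$, and let $v$ be any solution with
$\|v(t)-V(t)u_+\|_2\to0$. We split the data in the manner of Calder\'on \cite{Ca}.
For fixed large $t$ let $h=u_+1_{|u_+|>t^{-1/2}}$. By dominated convergence,
$\|h\|_1=o(t^{1/6})$ and $\|u_+-h\|_2=o(t^{-1/6})$. Apply Lemma \ref{flow} (ii) with
$a=V(\cdot)h$, after approximating $h$ by Schwartz functions in $L^1\cap L^2$, and let
$t_1\to\infty$. By (\ref{d1}),
\[
\|v(t)-V(t)u_+\|_2\lesssim\|u_+-h\|_2+t^{-1/3}\|h\|_1\|h\|_2=o(t^{-1/6}).
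\]
This applies to $u$ too. Hence $z=V(-t)(v-u)$ satisfies $\|z(t)\|_2=o(t^{-1/6})$.

Let $w_T(r)=\min\{(Tr^3)^{1/6},(Tr^3)^{\e/3}\}$ and $\Lambda_T=|D|^{-1/2}w_T(|D|)$.
The norm $\|\Lambda_T\cdot\|_2$ is a rescaled $H^{s_\e}$ norm, so (\ref{hk}) gives
\[
\|\Lambda_TD_T(z_1,z_2)\|_T\lesssim\|\Lambda_Tz_1\|_T\|\Lambda_Tz_2\|_T
\]
uniformly in $T$. We claim that also
\begin{equation}\label{lin}
\|\Lambda_TD_T(f,z_1)\|_T\lesssim[f]_T\|\Lambda_Tz_1\|_T .
\end{equation}
Use (\ref{main}) with $\beta_0=0$ and the weight on $f$. If $z_1$ has frequency
comparable to $N_1$, it suffices to note that $w_T(N_0)\lesssim w_T(N_1)$. If it has
frequency $N_2\le2^{-10}N_1$, then
\[
w_T(N_0)/w_T(N_2)\lesssim\lr\tau^\e\max\{1,(\tau K^3)^{-1/6}\}.
\]
When $\tau K^3\le1$ we combine (\ref{main}) and (\ref{short}) with the exponents $2/3$ and
$1/3$. In all cases the resulting constant is $O(K^{2\theta/3}\lr\tau^{-\theta/2})$,
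and summation as in Lemma \ref{fix} proves (\ref{lin}).

For large $T$ we can therefore solve $\pt_tz=2B_t(f,z)+B_t(z,z)$ on $[T,2T]$ by contraction,
starting from $z(2T)$. By uniqueness in $X^{s_\e,b}$ the result is $z$. Since
$[f]_T\to0$ and $\|\Lambda_Tz(2T)\|_2\le T^{1/6}\|z(2T)\|_2\to0$, we obtain
\[
\|\Lambda_Tz(T)\|_2\le(1+o(1))\|\Lambda_Tz(2T)\|_2
\le(1+o(1))2^{-\e/3}\|\Lambda_{2T}z(2T)\|_2 .
\]
So $\|\Lambda_Tz(T)\|_2$ is eventually nondecreasing, and it tends to zero.
Hence $z(T)=0$ for large $T$, and $v=u$.

(ii) Let $\kappa_0$ be the constant of Lemma \ref{fix} for $s=0$. With $\varphi_*=0$,
$\varphi=u(0)$ and $T_0=t_0=0$, the lemma shows that the profile $f$ has a limit $u_+$ in
$Z_\gamma$. Apply it again, with the given $s$, $\varphi_*=u_+$, $T_0$ and $t_0$ large, and
$\varphi=f(t_0)\in H^s$. This gives the convergence in $H^s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
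Let $f_R=1_{R\le|x|<2R}f$, $R\in2^{\mathbb Z}$. The kernel of $P_N$ decays rapidly at
scale $1/N$. Hence $\|\lr{Nx}^\gamma P_Nf_R\|_2$ is $O(N^{3/2}\|f_R\|_1)$ if $NR\le1$, and
$O((NR)^\gamma\|f_R\|_2)$ otherwise. Thus
\[
N^{-1/2}\|\lr{Nx}^\gamma P_Nf_R\|_2\lesssim\min\{NR,(NR)^{\gamma-1/2}\}R^{1/2}\|f_R\|_2 .
\]
Schur's test gives $\|f\|_{Z_\gamma}\lesssim\||x|^{1/2}f\|_2$, and the first two claims follow.

Let $Q$ be the positive, exponentially decaying solution of $\Delta Q-Q+Q^2=0$, and put
$Q_c=cQ(\sqrt c\,\cdot)$. The solitary wave $u=-Q_c(x_1-ct,x')$ solves (\ref{ZK}), and
$\|\lr x^aQ_c\|_2+\|Q_c\|_{H^s}\lesssim c^{1/4-a/2}\to0$ as $c\to0$. It does not scatter,
because $(u(t),V(t)u_+)_{L^2}\to0$ for every $u_+\in L^2$ by Lemma \ref{L1} (i) and density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T2} (i) and Corollary \ref{C}, the solution exists, is unique, and is bounded in every
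$H^s$ for $t\ge0$. Apply Lemma \ref{flow} (ii) with $a=u_1+u_2$, so that
$e=\pt_{x_1}(2u_1u_2+u_2^2)$. By Lemma \ref{L1} (i), Proposition \ref{Pu2} and
$\|u_2\|_\infty\lesssim\|\nabla u_2\|_{H^1}$, the norm $\|\pt_{x_1}a\|_\infty$ is integrable
on $[2,\infty)$, and
\[
\|e\|_2\lesssim\|\pt_{x_1}u_1\|_\infty\|u_2\|_2+
(\|u_1\|_\infty+\|u_2\|_\infty)\|\pt_{x_1}u_2\|_2\lesssim t^{-13/6}(\log t)^{3/2}.
\]
Letting $t_1\to\infty$ gives $\|(u-a)(t)\|_2\lesssim t^{-7/6}(\log t)^{3/2}$.
Interpolating with the bounds in higher Sobolev norms, we get
\begin{equation}\label{expansion}
\|u(t)-u_1(t)-u_2(t)\|_{H^s}\lesssim t^{-\alpha}\qquad\text{for all }s\ge0,\ \alpha<7/6 .
\end{equation}
Both assertions on the rate now follow from Proposition \ref{Pu2}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{key}}

Recall that $N_1=1$, $\max\{N_0,N_2\}\sim1$ and $K=N_0N_2\ge T^{-2/3}$. Functions may now be
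complex valued. Write $|f|_{\beta,T}=\|f(T\cdot)\|_{H^\beta(\R;L^2)}$.
Extend $f_1,f_2$ to $t\in\R$ by a bounded extension operator acting in $t$ only. This
preserves their spatial supports. Fix $\chi\in C_0^\infty(1/2,3)$ equal to $1$ on $[1,2]$, and set
\[
W=N_0^{-1/2}N_2^{1/2}\Big|\iint\chi(t/T)\,v_1v_2\,\pt_{x_1}v_0\,dxdt\Big|,
\]
where $v_0=V(t)P_{N_0}f_0(t)$ and $v_j=V(t)\widetilde P_{N_j}f_j(t)$ for $j=1,2$.
By the standard inequality
$\|\int_1^tG\|_{H^b([1,2])}\lesssim\|\chi G\|_{H^{b-1}(\R)}$ and duality,
\[
\|\D(f_1,f_2)\|_T\lesssim\sup\{W:|f_0|_{1-b,T}\le1\}.
\]

\subsection*{Step 1. Proof of (a)}
Absorb $\chi(t/T)$ into $f_1$, and rescale with $\lambda=T^{2/3}$. All three frequencies
$\lambda N_j$ are then $\gtrsim1$, so the dual form of (\ref{hk}) gives
\[
W\lesssim\lambda^{2\e}|f_0|_{1-b,T^2}|f_1|_{b,T^2}|f_2|_{b,T^2}.
\]
For $\beta\ge0$ we have $|f|_{\beta,T^2}\lesssim T^{\beta-1/2}|f|_{\beta,T}$. With (\ref{b}) this yields
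\begin{equation}\label{Wa}
W\lesssim T^{2\e}|f_0|_{1-b,T}|f_1|_{b,T}|f_2|_{b,T},
\end{equation}
which proves (a).

\subsection*{Step 2. Reductions for (b)}
We may assume that $T$ is large. It is enough to show that
\begin{equation}\label{goal}
W\lesssim T^{2\e-2\delta}\qquad\text{if }|f_j|_{b,T}\le1\text{ for }j=0,1,2 .
\end{equation}
Indeed, suppose only $|f_0|_{1-b,T}\le1$, and split $f_0$ at the temporal frequency
$T|\sigma|=T^6$. The high part has $|\cdot|_{0,T}$ norm at most $T^{-2}$, and contributes
$O(T^{-1})$ by Bernstein's inequality. The low part has $|\cdot|_{b,T}$ norm $O(T^{4\e})$
by (\ref{b}). Since $6\e\le\delta$, (\ref{goal}) implies (b).

We write $X\la Y$ if $X\lesssim T^{C\delta}Y$ with an absolute constant $C$.
If $\rho_j<\infty$, let $R_j$ be a dyadic number comparable to $T^{4\delta}\rho_j/N_j$.
Bernstein's inequality in $x_1$ gives $|\Pi_{\le1/R_j}f_j|_{b,T}\lesssim T^{-2\delta}$, so by
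(\ref{Wa}) this part satisfies (\ref{goal}). In Steps 3 and 5, whenever we use the support of $f_j$,
we may therefore insert $1-\Pi_{\le1/R_j}$ in the definition of $v_j$. The resulting symbols
have derivatives of order $n$ bounded by $O(R_j^n)$. We shall prove $W\la T^{-1/75}$ for what
remains. This gives (\ref{goal}) once $\delta$ is a sufficiently small absolute constant.
Errors from Lemma \ref{L2} (iii) contribute $O(T^{-10})$ to $W$; such terms are called negligible.

\subsection*{Step 3. The case $\rho_j\le T^{3\delta}$ for some $j$}
If $N_j\sim1$, then $R_j\la1$. By (\ref{d1}), $\|v_j(t)\|_\infty\la T^{-4/3}$ for $t\sim T$,
and so $W\la T^{-1/3}$.

Otherwise $j=2$, $N_2\le2^{-10}$, $N_0\sim1$ and $R_2\la K^{-1}$. For $t\sim T$, Bernstein's
inequality and (\ref{d1}) give
\[
\|v_2(t)\|_\infty\la\min\{K^{3/2},T^{-4/3}K^{-5/2}\}\sim K^{3/2}\lr{TK^3}^{-4/3}.
\]
Note that $(TK)^{1/2}+T^{1/3}\lesssim K^{-1}+TK^2$. By Lemma \ref{L2} (iii), $v_2$ is
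negligible outside a slab $|x_1|\la K^{-1}\lr{TK^3}$. On this slab we apply Lemma \ref{L2} (i) with
$c=0$ to $v_1$ and $\pt_{x_1}v_0$. We get $W\la K\lr{TK^3}^{-1/3}\le T^{-1/3}$.

From now on $\rho_1,\rho_2>T^{3\delta}$ and $\rho_1\rho_2\le KT^{1+\delta}$.

\subsection*{Step 4. The case $N_2\le2^{-10}$}
Both $f_1$ and $f_2$ are supported in $|x|\lesssim T^{1-2\delta}$. We have $\omega_1\ge1/16$ on the
Fourier support of $v_1$, and $\omega_1\le1/64$ on that of $v_2$. By Lemma \ref{L2} (iii),
$v_1$ is negligible for $x_1\ge-t/32$ and $v_2$ is negligible for $x_1\le-t/32$.
Hence $W$ is negligible.

\subsection*{Step 5. The case $N_2\sim1$}
Now $K\sim N_0$. We shall only use $N_1\sim N_2\sim1$, so we may assume $R:=R_1\le R_2$. Then
\begin{equation}\label{RR}
R^2\le RR_2\la KT .
\end{equation}
The part $\Pi_{\le M}v_0$ with $M\sim T^{-2}$ contributes $O(T^{-1})$. At the cost of a factor
$(\log T)^3$ we may thus replace each $v_j$ by a dyadic piece $\Pi_{M_j}v_j$, where
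\[
M_j\ge1/R_j\quad(j=1,2),\qquad M_0\lesssim K,\qquad M_0\lesssim\max\{M_1,M_2\}.
\]
By (\ref{d2}), for $t\sim T$ and $j=1,2$ we have $\|v_j(t)\|_\infty\lesssim d_j\|f_j(t)\|_2$, where
\[
d_j=R_j^{3/2}\min\{T^{-4/3}+T^{-3/2}M_j^{-1/2},\ T^{-4/3}M_j^{-1/3}\}.
\]
In particular,
\begin{equation}\label{dd}
d_1\le R^{3/2}T^{-4/3}+R^2T^{-3/2},\qquad W\lesssim M_0K^{-1/2}T\min\{d_1,d_2\}.
\end{equation}
Call $L>0$ a \emph{gap} if $W$ is negligible whenever $f_0,f_1,f_2$ all have temporal
frequencies $|\sigma_j|\le cL$, for a small fixed $c>0$. If $L$ is a gap, or if $TL\le T^\delta$, then
\begin{equation}\label{gap}
W\la M_0K^{-1/2}(T/L)^{1/2}\min\{d_1,d_2\}
\end{equation}
up to a negligible term. For $TL\le T^\delta$ this follows from (\ref{dd}). For a gap, note
that the part of $f_j$ with $|\sigma_j|>cL$ has $L^2_{t,x}$ norm $O(L^{-1/2})$. We put this
factor in $L^2_t$ and the other two in $L^\infty_t$.

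\smallskip\noindent
\emph{Case 1: $TM_0K^2\ge T^\delta R_2$.}
We claim that $L=M_0K^2$ is a gap. By superposition we may take $v_j=e^{it\sigma_j}V(t)h_j$, where
$\|h_0\|_2\lesssim1$ and $|\pt^\alpha\widehat h_j|\lesssim R_2^{3/2+|\alpha|}$ for $j=1,2$.
Put $\sigma=\sigma_0+\sigma_1+\sigma_2$. By (\ref{id}), the integral in $W$ is a multiple of
\[
\int\zeta_1\widehat h_0(-\zeta)\iint\chi(t/T)e^{it(\sigma-\frac34\omega(\zeta)+q_\zeta(p))}
\widehat h_1(\tfrac\zeta2+p)\widehat h_2(\tfrac\zeta2-p)\,dp\,dt\,d\zeta .
\]
Substitute $p=(T/t)^{1/2}\tilde p$. Then $tq_\zeta(p)=Tq_\zeta(\tilde p)$ no longer depends
on $t$. As $|p|\lesssim1$, each $t$ derivative of the amplitude costs $O(R_2/T)$. On the other hand
$|\sigma-\frac34\omega(\zeta)|\sim L\ge T^\delta R_2/T$. Repeated integration by parts in $t$
proves the claim. Hence
\[
W\la M_0^{1/2}K^{-3/2}T^{1/2}\min\{d_1,d_2\}.
\]
In this case $R\le R_2\lesssim TK^3$. So $K\gtrsim T^{-1/3}$, and by (\ref{RR}),
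\[
R^{3/2}\la(TK^3)^{1/10}(KT)^{7/10}=KT^{4/5}.
\]
Using $d_1$ and (\ref{dd}) we get
\[
W\la K^{-1}T^{-5/6}R^{3/2}+R^2/(KT)\la T^{-1/30}+R/R_2 .
\]
Alternatively, choose $j\in\{1,2\}$ with $M_j\gtrsim M_0$. Then
\[
M_0^{1/2}d_j\lesssim R_2^{3/2}(K^{1/2}T^{-4/3}+T^{-3/2})\lesssim R_2^{3/2}K^{1/2}T^{-4/3},
\]
so that $W\la T^{-1/30}(R_2/R)^{3/2}$. We use the first bound if $R_2/R\ge T^{1/75}$ and the
second one otherwise. This gives $W\la T^{-1/75}$.

In the remaining cases $TM_0K^2<T^\delta R_2$, and (\ref{RR}) implies
\begin{equation}\label{M0}
M_0\la(KR)^{-1}.
\end{equation}

\smallskip\noindent
\emph{Case 2: $K\sim1$.}
If $R\le T^{5/11}$, then (\ref{dd}) and (\ref{M0}) give
\[
W\la R^{1/2}T^{-1/3}+RT^{-1/2}\lesssim T^{-1/22}.
\]
If $R>T^{5/11}$, apply (\ref{str}) to $v_0$ and to a factor $v_j$, $j\in\{1,2\}$, with
$M_j\gtrsim M_0$. Put the third factor in $L^3_tL^2_x$. Then
\[
W\lesssim M_0^{5/6}T^{1/3}\la R^{-5/6}T^{1/3}\le T^{-1/22}.
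\]

\smallskip\noindent
\emph{Case 3: $K\ll1$ and $M_0\gg KM_1$.}
If the frequencies $\xi^j$ of $v_j$ add up to zero, then
\[
\sum_{j=0}^2\omega(\xi^j)=\xi^1_1(|\xi^1|^2-|\xi^2|^2)+\xi^0_1(|\xi^0|^2-|\xi^2|^2).
\]
The first term is $O(KM_1)$, and the second has size $M_0$. Integration in $t$ shows that
$L=M_0$ is a gap unless $TM_0\le T^\delta$. By (\ref{gap}) and (\ref{dd}),
\[
W\la(M_0/K)^{1/2}\big(R^{3/2}T^{-5/6}+R^2/T\big).
\]
By (\ref{RR}) the first term is $\la T^{-1/12}$. The second is $\lesssim R^2/T$. By (\ref{M0}) and
(\ref{RR}) it is also $\la R^{-1/2}R^2/(KT)\la R^{-1/2}$. Hence it is $\la T^{-1/5}$.

\smallskip\noindent
\emph{Case 4: $K\ll1$ and $M_0\lesssim KM_1$.}
We estimate the integral of the absolute value, so by superposition we may assume that the
$f_j$ do not depend on $t$. Take $\vartheta\in C_0^\infty(-1,1)$ with
$\sum_{n\in\mathbb Z}\vartheta(\cdot-n)=1$, and let $a_n(\xi)=\vartheta(R\omega_1(\xi)-n)$.
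Only $n\sim R$ occur in $v_1=\sum_na_n(D)v_1$. For these $n$ we have
$|\pt^\alpha a_n|\lesssim R^{|\alpha|}$, and the supports have bounded overlap. Therefore
\[
\sum_n\|a_n(D)f_1\|_1^2\lesssim R^3\sum_n\sum_{|\alpha|\le2}R^{-2|\alpha|}
\|\pt^\alpha(a_n\widehat f_1)\|_2^2\lesssim R^3 .
\]
By (\ref{d2}) it follows that $\sum_n\|a_n(D)v_1\|_{L^\infty(t\sim T)}^2\lesssim d_1^2$.

By Lemma \ref{L2} (iii) and (\ref{RR}), $a_n(D)v_1$ is negligible outside
\[
\Sigma_n=\{(t,x):t\sim T,\ |x_1+nt/R|\le\ell\},
\]
for some $\ell\la T/R$. Each point lies in $\la1$ of these slabs. Since $n/R\sim1$ and
$K\ll1$, Lemma \ref{L2} (i) with $c=n/R$ gives
$\|\pt_{x_1}v_0\|_{L^2(\Sigma_n)}\la M_0(T/R)^{1/2}$. By the Cauchy-Schwarz inequality in $n$,
\[
W\la M_0K^{-1/2}(T/R)^{1/2}d_1\Big(\sum_n\|v_2\|^2_{L^2(\Sigma_n)}\Big)^{1/2}
\la M_0K^{-1/2}TR^{-1/2}d_1 .
\]
Here $d_1\lesssim R^{3/2}T^{-4/3}(K/M_0)^{1/3}$. Moreover $M_0\lesssim K$ and (\ref{M0}) give
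$M_0^{2/3}\la K^{4/15}(KR)^{-2/5}$. With (\ref{RR}) we conclude that
\[
W\la M_0^{2/3}K^{-1/6}RT^{-1/3}\la(R^2/K)^{3/10}T^{-1/3}\la T^{-1/30}.
\]
Thus $W\la T^{-1/75}$ in every case, and Lemma \ref{key} is proved. \qed

\end{document}
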